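\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GK}{\operatorname{GKdim}}

\begin{document}

\begin{center}
{\bf \large Simple modules over just infinite algebras}

\vspace{7mm}
Keywords: simple modules, just infinite algebras, primitive rings, GK dimension, path algebras.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how many simple modules of each finite dimension a finitely generated prime algebra can have. We first show that, over an infinite field, for every sequence $(a_n)$ of non-negative integers there is a two-generated prime algebra with exactly $a_n$ simple modules of dimension $n$ for each $n$. This answers a question of Greenfeld. The algebra is in fact primitive and just infinite. We then show that its GK dimension can be kept at most three, however quickly the sequence grows, and equal to two when the sequence is sparse. Finally, over a finite field, we show that a sequence occurs if and only if $a_n\le C^{n^2}$ for some constant $C$.
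\end{abstract}

\section{Introduction}
Our subject is the finite dimensional representation theory of finitely generated prime algebras. All algebras are associative and unital. Let $K$ be a field and let $(a_n)_{n\ge1}$ be a sequence of non-negative integers. We say that a $K$-algebra $A$ \emph{realizes} this sequence if, for each $n$, it has exactly $a_n$ isomorphism classes of simple left modules of dimension $n$ over $K$. For example, the complex enveloping algebra of $\mathfrak{sl}_2$ realizes $1,1,1,\ldots$, and the complex Weyl algebra realizes $0,0,0,\ldots$.

Irving \cite{Irving} showed that the set of dimensions of the simple modules of a finitely generated algebra can be prescribed. Greenfeld \cite{Gr} went further and prescribed the number of simple modules in each dimension $n\ge2$. His algebras are not prime, and he asked whether the same can be done with a finitely generated prime algebra \cite[Question 3.1]{Gr}.

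We answer this question with algebras that satisfy much stronger conditions than primeness. An algebra is \emph{just infinite} if it is infinite dimensional and each of its nonzero ideals has finite codimension. It is \emph{primitive} if it has a faithful simple left module; a primitive algebra is prime. Our main result is as follows.

\begin{thm}\label{thm: main}
Let $K$ be an infinite field. Every sequence $(a_n)_{n\ge1}$ of non-negative integers is realized by a two-generated, primitive, just infinite $K$-algebra $A$. Moreover, the quotient of $A$ by any nonzero proper ideal is a finite product of matrix algebras over $K$.
\end{thm}

Just infinite algebras with a large supply of finite dimensional images have appeared before. Bartholdi \cite{Bar} obtained finitely generated examples of small growth from groups acting on rooted trees. Grigorchuk, Musat and R\o rdam \cite{GMR} constructed a residually finite dimensional just infinite $C^*$-algebra.

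We next consider growth. If $V$ is a finite dimensional generating subspace of $A$ containing $1$, then the \emph{GK dimension} $\GK(A)$ is the infimum of the real numbers $r$ for which $\dim V^j=O(j^r)$; see \cite{KL}. One might expect a rapidly increasing sequence to force rapid growth. It does not.

\begin{thm}\label{thm: growth}
Let $K$ be an infinite field, let $(a_n)_{n\ge1}$ be a sequence of non-negative integers, and put
$$\delta=\limsup_{n\to\infty}\frac{\log(1+a_1+\cdots+a_n)}{\log n}\ \in\ [0,\infty].$$
The algebra in Theorem \ref{thm: main} can be chosen so that
$$2\ \le\ \GK(A)\ \le\ \min\{3,\,2+\delta\}.$$
\end{thm}

Taking each $a_n$ to be $0$ or $1$ gives a strong form of Irving's theorem.

\begin{cor}
Over an infinite field, every set $S$ of positive integers is the set of dimensions of the finite dimensional simple modules of a two-generated, primitive, just infinite algebra of GK dimension at most $3$. If $S$ has at most $n^{o(1)}$ elements below $n$, then the GK dimension can be taken to be $2$.
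\end{cor}

Over a field with $q$ elements, a $d$-generated algebra has at most $q^{dn^2}$ modules of dimension $n$. Our last theorem says that there is no other obstruction.

\begin{thm}\label{thm: finite}
Let $K$ be a finite field and let $(a_n)_{n\ge1}$ be a sequence of non-negative integers. The following are equivalent:
\begin{enumerate}
\item there is a constant $C$ such that $a_n\le C^{n^2}$ for all $n$;
\item the sequence is realized by a finitely generated $K$-algebra;
\item the sequence is realized by a finitely generated, primitive, just infinite $K$-algebra.
\end{enumerate}
\end{thm}

Each of our algebras is the direct limit of a chain of surjections between matrix algebras over star-shaped quivers. The simple modules that we wish to keep sit at the outer vertices. The matrix size at the central vertex tends to infinity, and this removes all other finite dimensional simple modules. The method is akin to Dunwoody's folding sequences \cite{Dun} for graphs of groups. The device of making each old matrix block occur inside all sufficiently late central blocks is familiar from the Bratteli diagrams of \cite{GMR}. No result of those papers is needed here.

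\section{Matrix algebras over stars}
In this section we describe the algebras in the chain and the maps between them. Paths in a quiver $Q$ are composed from right to left. We write $e_u$ for the trivial path at $u$, so that $e_{u'}KQe_u$ is spanned by the paths from $u$ to $u'$. Representations of quivers are finite dimensional. If $C$ is a representation, then $C_u$ is its space at $u$ and $C(f)$ is the operator by which $f\in KQ$ acts.

\begin{defn}{\em
A \emph{star} is a finite quiver $Q$ with a distinguished vertex $0$, called the \emph{hub}, whose other vertices are called \emph{satellites}. Its arrows are loops $x,z,y_1,\ldots,y_g$ at the hub, where $g\ge2$, and two arrows
$$\alpha_v:0\to v,\qquad \beta_v:v\to0$$
for each satellite $v$. Each vertex $u$ carries a positive integer $w(u)$, its \emph{weight}. The weight of a representation $C$ is $w(C)=\sum_u w(u)\dim C_u$.}
\end{defn}

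Let $X$ be a finite set with a surjection $s\mapsto u(s)$ onto the vertices of $Q$. We let $M_X(KQ)$ be the algebra of $X\times X$ matrices whose $(s,t)$ entry lies in $e_{u(s)}KQe_{u(t)}$. The matrix with entry $f$ in position $(s,t)$ and zeros elsewhere is written $fE_{st}$, or just $E_{st}$ if $f$ is a trivial path. A multiple of a trivial path is called a \emph{scalar}. A matrix is \emph{constant} if all its entries are scalars. The \emph{block} of a vertex $u$ is the span of the $E_{st}$ with $u(s)=u(t)=u$.

When exactly $w(u)$ elements of $X$ lie over each vertex $u$, we denote $M_X(KQ)$ by $R(Q)$. The block of $u$ is then a copy of $M_{w(u)}(K)$. The algebra $R(Q)$ is generated by the finite dimensional space of matrices involving only paths of length at most one. Let $J(Q)$ be the ideal generated by the block of the hub. Every path of positive length meets the hub, so
\begin{equation}\label{eq: quot}
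R(Q)/J(Q)\ \cong\ \prod_{v\ne0}M_{w(v)}(K).
\end{equation}
We let $L_v$ be the simple $R(Q)$-module of dimension $w(v)$ given by the factor indexed by $v$. We let $S_v$ be the one-dimensional representation of $Q$ supported at $v$.

We shall form a new star whose vertices are representations of $Q$. Its hub will be a representation of the following kind.

\begin{defn}{\em
A \emph{hub representation} of $Q$ is a representation $H$ with a basis of each $H_u$ and two non-empty subsets $\Sigma$ and $\Omega$ of the basis of $H_0$. The elements of $\Sigma$ are called \emph{exits} and those of $\Omega$ \emph{entrances}. We require the following.
\begin{enumerate}
\item[(H1)] The operators $H(x)$ and $H(z)$ generate $\End(H_0)$, and $H(z)\ne0$.
\item[(H2)] For each satellite $v$, the map $H(\alpha_v):H_0\to H_v$ is surjective and kills the exits. The map $H(\beta_v):H_v\to H_0$ is injective, and its image lies in the span of the basis vectors that are not entrances.
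\item[(H3)] $g|\Sigma||\Omega|\ge4$.
\end{enumerate}}
\end{defn}

Fix a hub representation $H$. Fix also a finite set $\mathcal C$ of pairwise non-isomorphic absolutely simple representations of $Q$ on which $z$ acts as zero, with a basis of each of their spaces. If $C\in\mathcal C$ and $C_0=0$, then $C=S_v$ for some satellite $v$.

We define a star $Q'$ as follows. Its hub has weight $w(H)$. Its satellites are the elements $C$ of $\mathcal C$, with weights $w(C)$. Its loops are symbols
$$\eta_{i,p',p}\qquad(1\le i\le g,\ p'\in\Omega,\ p\in\Sigma),$$
which we name $x,z,y_1,\ldots,y_{g'}$ in any order. Thus $g'=g|\Sigma||\Omega|-2$.

Let $B$ be the union of the chosen bases of $H$ and of the members of $\mathcal C$. We place the basis of $H$ over the hub of $Q'$ and the basis of $C$ over the satellite $C$. For $f\in KQ$, let $\bar f\in M_B(KQ')$ be the constant matrix by which $f$ acts on $H\oplus\bigoplus_{C\in\mathcal C}C$. Choose an exit $p_-$ and an entrance $p_+$. For each $C\in\mathcal C$ choose a basis vector $b_C$, lying in $C_0$ whenever $C_0\ne0$. Define a homomorphism $\theta:KQ\to M_B(KQ')$ by
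\begin{align*}
\theta(e_u)&=\bar e_u,\qquad\theta(x)=\bar x,\qquad\theta(z)=\bar z,\\
\theta(y_i)&=\bar y_i+\sum_{p'\in\Omega,\ p\in\Sigma}\eta_{i,p',p}E_{p'p}\qquad(2\le i\le g),\\
\theta(y_1)&=\bar y_1+\sum_{p'\in\Omega,\ p\in\Sigma}\eta_{1,p',p}E_{p'p}
+\sum_{C_0\ne0}\big(\alpha_CE_{b_Cp_-}+\beta_CE_{p_+b_C}\big),\\
\theta(\alpha_v)&=\bar\alpha_v+\alpha_CE_{b_Cp_-},\qquad
\theta(\beta_v)=\bar\beta_v+\beta_CE_{p_+b_C}\qquad(C=S_v).
\end{align*}
In the last line the second summands are omitted if $S_v\notin\mathcal C$. These formulas respect sources and targets, so $\theta$ is well defined.

Given a matrix in $R(Q)$, replace its $(s,t)$ entry $f$ by the submatrix of $\theta(f)$ whose rows are the basis vectors at $u(s)$ and whose columns are those at $u(t)$. The new matrix is indexed by the pairs $(s,b)$, where $b\in B$ is a basis vector at $u(s)$. There are $w(H)$ such pairs with $b\in H$ and $w(C)$ such pairs with $b\in C$. We have therefore defined a homomorphism
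$$\phi:R(Q)\longrightarrow R(Q').$$

\begin{prop}\label{prop: step}
The map $\phi$ has the following properties.
\begin{enumerate}
\item It is surjective.
\item If $S_v\in\mathcal C$, then the pullback of $L_{S_v}$ along $\phi$ is $L_v$.
\item For each diagonal matrix unit $E$ in the hub block of $R(Q)$, there is a diagonal matrix unit $E'$ in the hub block of $R(Q')$ with $\phi(E)E'=E'\phi(E)=E'$.
\item Suppose that $a\in R(Q)$ has an entry $f$ such that some entry of $\theta(f)$, with row and column in $H$, is a nonzero scalar. Then the ideal generated by $\phi(a)$ contains $J(Q')$.
\end{enumerate}
\end{prop}
{\bf Proof.} For (1) it is enough to show that the image $T$ of $\theta$ is all of $M_B(KQ')$. The matrices $\theta(x)$ and $\theta(z)$ are constant, and $\theta(z)$ is supported on $H_0$. By (H1), the words in these two matrices that involve $\theta(z)$ span a nonzero ideal of $\End(H_0)$. Hence $\End(H_0)\subseteq T$.

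By (H2), for each satellite $v$ we have
$$\theta(\alpha_v)\sum_{p\notin\Sigma}E_{pp}=H(\alpha_v),\qquad
\Big(\sum_{p\notin\Omega}E_{pp}\Big)\theta(\beta_v)=H(\beta_v),$$
where $p$ runs over the basis of $H_0$. The first map is surjective and the second is injective. So $T$ contains all linear maps $H_0\to H_v$ and $H_v\to H_0$, and therefore $\End(H)\subseteq T$.

It follows that $T$ contains the identity $\varepsilon$ of $\bigoplus_CC$. If $\gamma$ is an arrow or a trivial path, then $\varepsilon\theta(\gamma)\varepsilon$ is the action of $\gamma$ on $\bigoplus_CC$. By the density theorem these operators generate $\prod_C\End(C)$. Thus $T$ contains every constant matrix. Each arrow of $Q'$ is an entry of $\theta(\gamma)-\bar\gamma$ for some arrow $\gamma$ of $Q$. Multiplying on both sides by constant matrix units, we can isolate that arrow and move it to any admissible position. This proves (1).

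A matrix in $R(Q)$ acts on the pullback of $L_C$ through the evaluation of its entries on $C$. Taking $C=S_v$ gives (2). If $E=E_{ss}$, then $\phi(E)$ is the sum of the diagonal matrix units indexed by the pairs $(s,b)$ with $b$ at the vertex $0$. Any one of them with $b\in H_0$ serves for (3). In (4), the matrix $\phi(a)$ has a nonzero scalar entry whose row and column lie over the hub. The ideal it generates therefore contains the hub block. \qed

\section{Construction}\label{sec: constr}
From now on we fix a sequence $(a_n)_{n\ge1}$. For $m\ge1$ put
$$\ell(m)=\lfloor\log_2m\rfloor+1,\qquad N(m)=2m(\ell(m)+1).$$
The function $N$ is increasing and $N(m)\ge4m$.

\begin{defn}{\em
A star whose hub has weight $m$ is \emph{adapted} if its satellites are divided into two classes as follows. There are $\ell(m)$ \emph{auxiliary} satellites $v_0,\ldots,v_{\ell(m)-1}$, with $w(v_i)=m+2^i$. The remaining satellites are called \emph{permanent}. They have weight less than $N(m)$, and exactly $a_n$ of them have weight $n$ for each $n<N(m)$.}
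\end{defn}

The auxiliary satellites provide simple representations of every large weight. Let $Q$ be adapted and let $n\ge N(m)$. Write the remainder of $n$ modulo $m$ in binary as $\sum_{i\in I}2^i$. Then
\begin{equation}\label{eq: h}
n=hm+\sum_{i\in I}(m+2^i)\qquad\text{for an integer}\quad h\ \ge\ \frac nm-1-\ell(m)\ \ge\ \frac n{2m}.
\end{equation}
A \emph{standard representation} $C$ of weight $n$ is defined as follows. The space $C_0$ has basis $b_1,\ldots,b_h$. We set $C_{v_i}=K$ for $i\in I$, and all other spaces are zero. The loop $x$ permutes $b_1,\ldots,b_h$ cyclically, $z$ acts as zero, and $y_1$ acts as the matrix unit $E_{11}$. For $i\in I$, the arrow $\alpha_{v_i}$ takes the coefficient of $b_1$, and $\beta_{v_i}$ sends $1$ to $b_1$. The loops $y_2,\ldots,y_g$ act by arbitrary $h\times h$ matrices. We always take $b_C=b_1$.

\begin{lem}\label{lem: standard}
Standard representations are absolutely simple. Those of a given weight are non-isomorphic for different choices of $C(y_2),\ldots,C(y_g)$.
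\end{lem}
{\bf Proof.} A cyclic permutation matrix and a diagonal matrix unit generate the full matrix algebra. So $C(x)$ and $C(y_1)$ generate $\End(C_0)$, and together with the $C(\alpha_{v_i})$ and $C(\beta_{v_i})$ they generate $\End(C)$. An isomorphism between two standard representations of the same weight commutes with $C(x)$ and $C(y_1)$. It is therefore a scalar on $C_0$, and the remaining matrices agree. \qed

Call an adapted star \emph{rich} if it has at least $a_n+1$ standard representations of weight $n$ for each $n\ge N(m)$. Since $g\ge2$, every adapted star is rich when $K$ is infinite.

Suppose that $Q_k$ is a rich adapted star whose hub has weight $m_k$. Let $H_k$ be a hub representation of $Q_k$ of weight $m_{k+1}\ge N(m_k)$. Choose a set $\mathcal C_k$ of pairwise non-isomorphic representations consisting of:
\begin{enumerate}
\item[(a)] the representation $S_v$ for each permanent satellite $v$ of $Q_k$;
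\item[(b)] $a_n$ standard representations of weight $n$ for each $N(m_k)\le n<N(m_{k+1})$;
\item[(c)] one more standard representation of weight $m_{k+1}+2^i$ for each $0\le i<\ell(m_{k+1})$.
\end{enumerate}
The preceding section gives a star $Q_{k+1}$, a map $\theta_k$, and a surjection
$$\phi_k:R(Q_k)\longrightarrow R(Q_{k+1}).$$
The star $Q_{k+1}$ is adapted if we declare the satellites in (a) and (b) permanent and those in (c) auxiliary. We identify the satellite $S_v$ in (a) with $v$.

An infinite sequence of rich adapted stars $Q_1,Q_2,\ldots$ obtained in this way is called a \emph{tower}. Its \emph{limit} is the algebra
$$A=\varinjlim R(Q_k).$$
Each map $R(Q_k)\to A$ is surjective, so $A$ is finitely generated. We write $\psi_k$ for the map $R(Q_1)\to R(Q_k)$ and $J_k$ for the image of $J(Q_k)$ in $A$. Note that $m_{k+1}\ge4m_k$.

\begin{prop}\label{prop: simples}
The limit of a tower realizes the sequence $(a_n)$.
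\end{prop}
{\bf Proof.} Let $v$ be a permanent satellite of some $Q_k$. By Proposition \ref{prop: step}(2), the modules $L_v$ at this and all later stages are compatible. So $L_v$ is a simple $A$-module. By (\ref{eq: quot}), different satellites give non-isomorphic modules. This provides $a_n$ simple modules of dimension $n$.

Conversely, let $M$ be a finite dimensional simple $A$-module, and choose $k$ with $m_k>\dim M$. Then $M$ is a simple $R(Q_k)$-module. The hub block is isomorphic to $M_{m_k}(K)$, so it acts on $M$ as zero. Hence $M\cong L_v$ for a satellite $v$ of $Q_k$. The auxiliary satellites have weight greater than $m_k$, so $v$ is permanent. \qed

The ring-theoretic properties that we want all follow from a single condition.

\begin{prop}\label{prop: ji}
Let $A$ be the limit of a tower, and suppose that every nonzero ideal of $A$ contains $J_k$ for some $k$. Then $A$ is primitive and just infinite. Moreover, its quotient by any nonzero proper ideal is a finite product of matrix algebras over $K$.
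\end{prop}
{\bf Proof.} The assertion about quotients follows from (\ref{eq: quot}). Using Proposition \ref{prop: step}(3), choose diagonal matrix units $E_k$ in the hub blocks with
$$\phi_k(E_k)E_{k+1}=E_{k+1}\phi_k(E_k)=E_{k+1}.$$
The image of $E_k$ at every later stage is nonzero, so its image $f_k$ in $A$ is a nonzero idempotent. The hub block of $R(Q_k)$ is a simple algebra, and so it embeds in $A$. Thus $A$ is infinite dimensional, and hence just infinite.

The left ideals $A(1-f_k)$ form an ascending chain. Each is proper, since it annihilates $f_k$ on the left. Let $\mathfrak m$ be a maximal left ideal containing all of them. Every $f_k$ fixes the nonzero vector $1+\mathfrak m$ of $A/\mathfrak m$. The annihilator of this simple module therefore contains no $J_k$, so it is zero. \qed

It remains to choose the hub representations.

\section{Growth over infinite fields}
In this section $K$ is infinite, and we prove Theorems \ref{thm: main} and \ref{thm: growth}. All our stars will have $g=2$. We use only standard representations in which $y_2$ acts as $\lambda E_{11}$ with $\lambda\in K$; there are infinitely many of these in each weight $n\ge N(m)$. If a permanent satellite $v$ was introduced as such a representation, we write $\lambda(v)$ for its parameter. We list the permanent satellites, as they are introduced, in order of non-decreasing weight.

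Let $Q_1$ be an adapted star with $g=2$ and $m_1=4$. Suppose that $Q_k$ has been constructed. Let $\mathcal S_k$ consist of its auxiliary satellites, together with those of its first $k$ permanent satellites that have weight at most $m_k$. Since $m_k\ge4^k$, we have $k\le\ell(m_k)$ and so $|\mathcal S_k|\le2\ell(m_k)$. Put
$$d=d_k=2\ell(m_k)+6.$$
We define $H=H_k$ as follows. The space $H_0$ has basis $p_1,\ldots,p_d$, and $x$ acts as the cycle $p_1\mapsto p_2\mapsto\cdots\mapsto p_d\mapsto p_1$. The only entrance is $p_1$, and the exits are $p_{d-1}$ and $p_d$. To the loops $z,y_1,y_2$ and to the members of $\mathcal S_k$ we assign distinct vectors among $p_2,\ldots,p_{d-2}$. Each of these three loops acts as the diagonal matrix unit at its assigned vector. For $v\in\mathcal S_k$ we set $H_v=K$. The arrow $\alpha_v$ takes the coefficient of the vector assigned to $v$, and $\beta_v$ sends $1$ to that vector. For all other satellites $H_v=0$.

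Conditions (H1)--(H3) hold, and the next star again has $g=2$. The members of $\mathcal S_k$ have weight at most $2m_k$, so
\begin{equation}\label{eq: m}
N(m_k)\ \le\ d_km_k\ \le\ m_{k+1}\ \le\ 3d_km_k\ \le\ 4(d_k-1)m_k.
\end{equation}
We thus obtain a tower, and we let $A$ be its limit. Each permanent satellite lies in $\mathcal S_k$ for all large $k$.

The entrance of $H_k$ is far from its exits, and this makes $\theta_k$ shorten paths. A \emph{turn} of a path $\gamma_r\cdots\gamma_1$ is an index $i<r$ such that $\gamma_i$ ends at the hub. The paths without turns are
\begin{equation}\label{eq: short}
e_0,\ x,\ z,\ y_1,\ y_2,\qquad\text{and}\qquad e_v,\ \alpha_v,\ \beta_v,\ \beta_v\alpha_v\quad\text{for each satellite }v.
\end{equation}
We say that the first five \emph{belong to the hub} and the last four \emph{belong to $v$}. Let $V\subseteq R(Q_1)$ be the space of matrices involving only paths of length at most one, and put
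$$c_k=(d_1-1)\cdots(d_{k-1}-1).$$

\begin{lem}\label{lem: turns}
Let $j\ge1$ and $a\in V^j$. Every path occurring in $\psi_k(a)$ has fewer than $j/c_k$ turns. In particular, if $c_k\ge j$ then only the paths in {\rm(\ref{eq: short})} occur.
\end{lem}
{\bf Proof.} The paths occurring in $a$ have fewer than $j$ turns. So it suffices to show that if a path $\pi=\gamma_r\cdots\gamma_1$ of $Q_k$ has $t$ turns, then each path occurring in $\theta_k(\pi)$ has at most $t/(d_k-1)$ turns.

Expand the matrix product $\theta_k(\gamma_r)\cdots\theta_k(\gamma_1)$. Each term corresponds to a walk of length $r$ on the basis $B$, in which every step contributes either a nonzero scalar or an arrow of $Q_{k+1}$. A turn in the resulting path comes from a step contributing an arrow that ends at the new hub, followed by scalar steps, followed by another step contributing an arrow. The first of these steps arrives at $p_1$ and the last leaves from an exit. The scalar steps between them stay in $H_k$. Only $x$ moves the walk along the cycle, since a visit to a satellite returns to the vector from which it left. So at least $d_k-2$ of the scalar steps are labelled $x$.

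These steps, together with the one arriving at $p_1$, give $d_k-1$ turns of $\pi$. Different turns of the resulting path give disjoint sets of turns of $\pi$. The lemma follows. \qed

We can now verify the hypothesis of Proposition \ref{prop: ji}.

\begin{prop}\label{prop: detect}
Every nonzero ideal of $A$ contains $J_k$ for some $k$.
\end{prop}
{\bf Proof.} Let $a\in R(Q_1)$ have nonzero image in $A$. By Lemma \ref{lem: turns} there is a $k_0$ such that, for $k\ge k_0$, the nonzero matrix $\psi_k(a)$ involves only the paths in (\ref{eq: short}).

We claim that for some $k\ge k_0$ it involves a path belonging to the hub or to a member of $\mathcal S_k$. Suppose not. Then $\psi_k(a)$ involves only permanent satellites outside $\mathcal S_k$. Such a satellite $v$ is outside the support of $H_k$ and of all standard representations. So $\theta_k$ sends each path belonging to $v$ to a matrix involving only the corresponding path of $Q_{k+1}$. The satellites involved in $\psi_k(a)$ therefore form a descending chain of finite non-empty sets. This is impossible, because each permanent satellite eventually lies in $\mathcal S_k$. The claim follows.

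Fix such a $k$, and let $f$ be an entry of $\psi_k(a)$ involving such a path. We show that $\theta_k(f)$ has a nonzero scalar entry with row and column in $H_k$. This is clear if $f$ is a multiple of $e_v$, $\alpha_v$ or $\beta_v$ with $v\in\mathcal S_k$. Otherwise
$$f=\mu_0e_0+\mu_xx+\mu_zz+\mu_{y_1}y_1+\mu_{y_2}y_2+\sum_v\mu_v\beta_v\alpha_v,$$
where at least one of the first five coefficients, or some $\mu_v$ with $v\in\mathcal S_k$, is nonzero. The columns of $\theta_k(f)$ indexed by $p_1,\ldots,p_{d-2}$ are constant and agree with those of $H_k(f)$. The $(p_1,p_1)$ entry is $\mu_0$ and the $(p_2,p_1)$ entry is $\mu_x$. For $\xi\in\{z,y_1,y_2\}\cup\mathcal S_k$, the diagonal entry at the vector assigned to $\xi$ is $\mu_0+\mu_\xi$. These scalars are not all zero.

By Proposition \ref{prop: step}(4), the ideal of $A$ generated by the image of $a$ contains $J_{k+1}$. \qed

\noindent{\bf Proof of Theorem \ref{thm: main}.} In view of Propositions \ref{prop: simples}, \ref{prop: ji} and \ref{prop: detect}, we need only show that $R(Q_1)$ has two generators. We use a familiar device. Let the first generator be a constant diagonal matrix with distinct diagonal entries. Polynomials in it give all the $E_{ss}$.

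Let the second generator be the sum of the following matrices: a cyclic permutation matrix in each block; the four loops, placed in the four diagonal positions over the hub; and each $\alpha_v$ and $\beta_v$, placed in one admissible position. No position is used twice. Multiplying on both sides by diagonal matrix units recovers each entry separately. The entries of the permutation matrices generate the blocks, and the blocks together with the arrows generate $R(Q_1)$. \qed

We turn to growth. There may be enormously many satellites of a given weight, but short words cannot treat them independently. Suppose that $\psi_k(a)$ involves only the paths in (\ref{eq: short}), and let $v$ be a satellite of $Q_k$ of weight $n$. The coefficients of $e_v,\alpha_v,\beta_v,\beta_v\alpha_v$ in $\psi_k(a)$ form four matrices over $K$, with $(n+m_k)^2$ entries in all. We call them the \emph{$v$-part} of $\psi_k(a)$.

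Let $F_n$ be the set of permanent satellites of weight $n$. If $N(m_i)\le n<N(m_{i+1})$, then the members of $F_n$ were introduced as standard representations of $Q_i$ on the same based vector spaces. So for $k>i$ their parts have the same rows and columns.

\begin{lem}\label{lem: poly}
Let $a\in V^j$ and $c_k\ge j\ge1$. Suppose that $i<k$ and $N(m_i)\le n<N(m_{i+1})$. As $v$ ranges over $F_n$, each entry of the $v$-part of $\psi_k(a)$ is given by a polynomial in $\lambda(v)$ of degree at most $j/c_i+1$.
\end{lem}
{\bf Proof.} Let $a'\in V^j$. The coefficient matrix of $e_v$ in $\psi_k(a')$ is the action of $a'$ on $L_v$. It is found by evaluating the entries of $\psi_i(a')$ on the standard representation that introduced $v$. By Lemma \ref{lem: turns}, a path occurring in $\psi_i(a')$ contains $y_2$ at most $j/c_i+1$ times. This coefficient matrix is therefore polynomial in $\lambda(v)$, of degree at most $j/c_i+1$.

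Next let $a'\in V$. The matrices $\psi_l(a')$ involve only paths of length at most one. The coefficients of $\alpha_v$ and $\beta_v$ in $\psi_{i+1}(a')$ are obtained from those of $y_1$ in $\psi_i(a')$, by a rule that is the same for all $v\in F_n$. At each later stage they are obtained from the previous coefficients of $\alpha_v$ and $\beta_v$, again by a rule that is the same for all $v$. So the coefficient matrices of $\alpha_v$ and $\beta_v$ in $\psi_k(a')$ do not depend on $v\in F_n$.

By linearity we may assume that $a$ is a product of $j$ elements of $V$. Expand the product of their images under $\psi_k$. The coefficient matrix of $\beta_v\alpha_v$ is a sum of terms $P\,G\,M\,G'P'$. Here $P$ and $P'$ are products of coefficient matrices of $e_0$. The matrix $G$ is the coefficient of $\beta_v$ in one factor, and $G'$ is the coefficient of $\alpha_v$ in a factor to its right. The matrix $M$ is the coefficient of $e_v$ in the product of the factors between them. Only $M$ depends on $v$, and the first paragraph applies to it. The coefficients of $\beta_v$ and $\alpha_v$ are sums of terms $PGM$ and $MG'P'$, and the same reasoning applies. \qed

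\noindent{\bf Proof of Theorem \ref{thm: growth}.} By (\ref{eq: m}) we have $c_k\le m_k\le4^kc_k$. Since $d_i-1>i$, we also have $c_k\ge(k-1)!$, and so $4^k=c_k^{o(1)}$. Furthermore $N(m_{k+1})=O(m_k\log^2m_k)$. Hence for each $\epsilon>0$ there is a constant $C_\epsilon$ such that
\begin{equation}\label{eq: N}
N(m_{i+1})\ \le\ C_\epsilon\,c_i^{1+\epsilon}\qquad\text{for all }i\ge1.
\end{equation}

Let $j\ge2$, let $k$ be least with $c_k\ge j$, and put $N=N(m_k)$. Then $k=O(\log j)$ and $c_{k-1}<j$. By (\ref{eq: N}) we get $N\le j^{1+o(1)}$.

The dimension of the image of $V^j$ in $A$ is at most $\dim\psi_k(V^j)$. By Lemma \ref{lem: turns}, an element of $\psi_k(V^j)$ is determined by its $v$-parts and by the coefficients of the five paths belonging to the hub. Each $v$-part has at most $4N^2$ entries. Lemma \ref{lem: poly} now gives
$$\dim\psi_k(V^j)\ \le\ 5m_k^2+4N^2\Big(\ell(m_k)+\sum_{n<N(m_1)}a_n+T\Big),$$
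where
$$T=\sum_{i=1}^{k-1}\ \sum_{N(m_i)\le n<N(m_{i+1})}\min\{a_n,\ j/c_i+2\}.$$
For $i<k$ we have $c_i<j$. So by (\ref{eq: N}) the inner sum is at most
$$C_\epsilon c_i^{1+\epsilon}\cdot3j/c_i\ \le\ 3C_\epsilon j^{1+\epsilon}.$$
Thus $T\le j^{1+o(1)}$ and $\GK(A)\le3$. If $\delta$ is finite, then also $T\le\sum_{n<N}a_n\le j^{\delta+o(1)}$, and so $\GK(A)\le2+\delta$.

For the lower bound we use two classical results. By Bergman's gap theorem \cite[Theorem 2.5]{KL}, an infinite dimensional finitely generated algebra of GK dimension less than $2$ has GK dimension $1$. By the theorem of Small and Warfield \cite{SW}, a finitely generated prime algebra of GK dimension $1$ satisfies a polynomial identity. The proof of Proposition \ref{prop: ji} shows that $A$ contains a copy of $M_{m_k}(K)$ for every $k$, so $A$ satisfies no polynomial identity. Hence $\GK(A)\ge2$. \qed

We have not shown that the exponent $3$ is best possible, and we end the section with this problem.

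\begin{quest}
Over an algebraically closed field, is there a sequence that is realized by no finitely generated algebra of GK dimension less than $3$?
\end{quest}

\section{Finite fields}
We now let $K$ be a field with $q$ elements. To keep the stars rich we need many loops, and hence many entrances and exits. Lemma \ref{lem: turns} is then unavailable. On the other hand, the algebras are countable, so we can treat their elements one at a time.

\begin{lem}\label{lem: finite}
Let $Q$ be a star whose hub has weight $m$, and let $f$ be a nonzero element of $e_0KQe_0$. There is a constant $c$ with the following property. For every $t\ge2$, the star $Q$ has a hub representation $H$ of weight $tm+c$, with $t$ entrances and $t$ exits, such that for any choice of $\mathcal C$ the matrix $\theta(f)$ has a nonzero scalar entry with row and column in $H$.
\end{lem}
{\bf Proof.} Let $\pi=\gamma_r\cdots\gamma_1$ be a path occurring in $f$. Let $L\ge1$ bound the lengths of all paths occurring in $f$. Take basis vectors $b_0,\ldots,b_r$ at the successive vertices of $\pi$, and let $\gamma_i$ send $b_{i-1}$ to $b_i$.

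The $b_i$ that lie at the hub fall into maximal strings linked by $x$; a string may consist of one vector. Join these strings into a single $x$-cycle, inserting a run of $L$ new hub vectors after each string. After one of these runs insert $t$ further hub vectors, which are to be both the entrances and the exits. Let $z$ fix one of the inserted vectors. Let every action of an arrow on a basis vector that has not yet been specified be zero. This defines $H$, and its weight is $tm+c$ with $c$ independent of $t$.

The operator $H(x)$ is a cyclic permutation of the basis of $H_0$, and $H(z)^{r+1}$ is a diagonal matrix unit. This gives (H1). Since $\pi$ begins and ends at the hub, each $b_i$ at a satellite $v$ is the image of $b_{i-1}$ under $\alpha_v$ and is sent to $b_{i+1}$ by $\beta_v$. This gives (H2), and (H3) is clear.

Expand the column of $\theta(f)$ indexed by $b_0$ as a sum over walks of length at most $L$. A walk that leaves the chain $b_0,\ldots,b_r$ enters a run of $L$ inserted vectors and cannot get beyond it. Such a walk neither reaches an exit nor returns to the chain. So the only walk from $b_0$ to $b_r$ is the one labelled $\pi$. The $(b_r,b_0)$ entry of $\theta(f)$ is therefore the coefficient of $\pi$ in $f$. \qed

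\noindent{\bf Proof of Theorem \ref{thm: finite}.} Clearly (3) implies (2), and the count in the introduction shows that (2) implies (1). Assume (1), with $C\ge1$. Choose $\kappa>0$ with $q^{\kappa/4}\ge C+1$. Suppose that an adapted star satisfies
\begin{equation}\label{eq: rich}
g-1\ \ge\ \kappa m^2.
\end{equation}
By (\ref{eq: h}) and Lemma \ref{lem: standard}, the number of its standard representations of weight $n\ge N(m)$ is
$$q^{(g-1)h^2}\ \ge\ q^{\kappa n^2/4}\ \ge\ a_n+1.$$
So the star is rich.

Let $Q_1$ be an adapted star with $m_1=1$ that satisfies (\ref{eq: rich}). Enumerate the countable algebra $R(Q_1)$ as $r_1,r_2,\ldots$. Suppose that $Q_k$ has been constructed and satisfies (\ref{eq: rich}).

If $\psi_k(r_k)\ne0$, take a nonzero entry of this matrix, lying in $e_{u'}KQ_ke_u$ say. Multiply it on the left by $\beta_{u'}$ if $u'$ is a satellite, and on the right by $\alpha_u$ if $u$ is a satellite. The result is a nonzero element $f$ of $e_0KQ_ke_0$, and $f$ is an entry of a matrix in the ideal generated by $\psi_k(r_k)$. If $\psi_k(r_k)=0$, take $f=e_0$.

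Let $H_k$ be the hub representation given by Lemma \ref{lem: finite}. The next star has $g'=gt^2-2$ and $m_{k+1}=tm_k+c$, so
$$\lim_{t\to\infty}\frac{g'-1}{m_{k+1}^2}\ =\ \frac g{m_k^2}\ >\ \kappa.$$
We may therefore choose $t$ so large that $m_{k+1}\ge N(m_k)$ and $Q_{k+1}$ satisfies (\ref{eq: rich}). Continuing in this way produces a tower.

By Proposition \ref{prop: simples}, its limit $A$ realizes $(a_n)$. Any nonzero ideal of $A$ contains the nonzero image of some $r_k$. Then $\psi_k(r_k)\ne0$, and by Proposition \ref{prop: step}(4) the ideal contains $J_{k+1}$. Proposition \ref{prop: ji} shows that $A$ is primitive and just infinite. \qed

\begin{thebibliography}{9}
\bibitem{Bar} L. Bartholdi, Branch rings, thinned rings, tree enveloping rings, \emph{Israel J. Math.} {\bf 154} (2006), 93--139.

\bibitem{Dun} M. J. Dunwoody, Folding sequences, in \emph{The Epstein Birthday Schrift}, Geom. Topol. Monogr. {\bf 1} (1998), 139--158.

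\bibitem{Gr} B. Greenfeld, Affine algebras with arbitrary simple modules, arXiv:1512.04969.

\bibitem{GMR} R. Grigorchuk, M. Musat and M. R\o rdam, Just-infinite $C^*$-algebras, \emph{Comment. Math. Helv.} {\bf 93} (2018), 157--201.

\bibitem{Irving} R. S. Irving, Affine algebras with any set of integers as the dimensions of simple modules, \emph{Bull. London Math. Soc.} {\bf 17} (1985), 243--247.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Graduate Studies in Mathematics {\bf 22}, American Mathematical Society, Providence, RI, 2000.

\bibitem{SW} L. W. Small and R. B. Warfield, Jr., Prime affine algebras of Gelfand--Kirillov dimension one, \emph{J. Algebra} {\bf 91} (1984), 386--389.
\end{thebibliography}

\end{document}
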